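\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[The image of the general elliptic genus.]{The coefficient ring of the elliptic formal group law \\ and the image of the general elliptic genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{\bf Introduction.}

The addition of points on the cubic
\begin{equation}\label{curve}
y^2+\mu_1xy+\mu_3y=x^3+\mu_2x^2+\mu_4x+\mu_6,
\end{equation}
written in Tate coordinates, is a formal group law over $E=\Z[\mu_1,\mu_2,\mu_3,\mu_4,\mu_6]$. Buchstaber and Bunkova \cite{BB} computed this law and proved that the corresponding Hirzebruch genus, the general elliptic genus, takes values in $E$. They posed the problem of describing the ring $A_f$ of its values, the kernel of the genus, and the ring $B_f$ generated by the coefficients of the exponential. They showed that $A_f$ coincides with $E$ after localization at any prime $p\geq5$. At the primes $2$ and $3$ they computed the law modulo decomposable elements of $E$.

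Coefficient rings were later found for the Buchstaber formal group and for the elliptic genera of levels $2$, $3$ and $4$ (see \cite{BU}, \cite{BBU}, \cite{B21}). Levels $2$ and $3$ are specializations of the law of (\ref{curve}). For level $2$ the image of the genus goes back to D.~and G.~Chudnovsky, Landweber, Ochanine and Stong (see \cite{L}). The full five-parameter case is stated as an open problem in \cite[Problem 5.4]{B21}.

Here we solve this problem. We prove that $A_f=E\cap B_f$ and give explicit generators of $A_f$. At every prime we find an additive basis and defining relations for $A_f$, and generators for $B_f$. The answer is governed by binary and ternary digit sums. As an application we prove the conjecture of \cite{BB}, \cite{B17} on the powers of $2$ and $3$ dividing the coefficients of the Weierstrass sigma function.

Section 1 contains the definitions and the main statements. In section 2 we study two explicit algebras. In sections 3 and 4 we identify them with the localizations of $B_f$ at $2$ and $3$, and find $A_f$. Section 5 contains the applications.

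\tableofcontents

\section{\bf Main notions and results.}

We give $\mu_i$ the weight $i$. We write $v_p$ for the $p$-adic valuation, $d_p(n)$ for the sum of the digits of $n$ in base $p$, and $M_{(p)}$ for $M\otimes\Z_{(p)}$.

\subsection{The elliptic formal group law.}
In the coordinates $t=-x/y$, $s=-1/y$ the curve is
\begin{equation}\label{ts}
s=t^3+\mu_1ts+\mu_2t^2s+\mu_3s^2+\mu_4ts^2+\mu_6s^3 .
\end{equation}
Iterating the right-hand side, starting from $0$, gives the series $s=s(t)\in E[[t]]$. Let $F(t_1,t_2)\in E[[t_1,t_2]]$ be the formal group law, $f(u)$ its exponential and $g(t)=t+\sum_{n\geq1}\ell_nt^{n+1}$ its logarithm. By \cite[section 2.4]{BB} we have $g'=1/\omega$, where
\begin{equation}\label{omega}
\omega(t)=\frac{\partial F}{\partial t_2}(t,0)=1-\mu_1t-\mu_2t^2-2\mu_3s-2\mu_4ts-3\mu_6s^2 .
\end{equation}

Put $b_2=\mu_1^2+4\mu_2$, $b_4=\mu_1\mu_3+2\mu_4$, $b_6=\mu_3^2+4\mu_6$, and
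\[
\nu_2=b_2/4,\qquad \nu_4=b_4/2,\qquad \nu_6=b_6/4,\qquad \nu_8=4\nu_2\nu_6-\nu_4^2 .
\]
Completing the square turns (\ref{curve}) into
\begin{equation}\label{odd}
\tilde y^2=x^3+\nu_2x^2+\nu_4x+\nu_6 .
\end{equation}
Its Tate coordinates $\tilde t$, $\tilde s$ satisfy
\begin{equation}\label{change}
\tilde t=\frac{t}{1-\frac12\mu_1t-\frac12\mu_3s},\qquad t=\frac{\tilde t}{1+\frac12\mu_1\tilde t+\frac12\mu_3\tilde s}.
\end{equation}
The logarithm $\tilde g$ of (\ref{odd}) is an odd series, and $g(t)=\tilde g(\tilde t)$.

\subsection{The rings $A_f$ and $B_f$.}
Let $A_f\subset E$ be the ring generated by the coefficients of $F$. By Quillen's theorem \cite{Q} it is the image of the general elliptic genus $L_f\colon\Omega_U\to E$. Let $B_f\subset E\otimes\Q$ be the ring generated by the coefficients of $f$. It is also generated by the elements $\ell_n=L_f(\mathbb{C}P^n)/(n+1)$. Clearly $A_f\subset E\cap B_f$.

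The ring $\Omega_U$ is polynomial with one generator in each positive weight. So the group of indecomposables of $A_f$ in weight $n$ is cyclic. Following \cite{BU}, we denote its order by $\rho(n)$.

\subsection{The main results.}

\begin{theorem}\label{main}
We have $A_f=E\cap B_f$. This ring is generated by $\mu_1$, $\mu_2$ and the following elements, where $a,k\geq0$:
\begin{gather}
2\mu_4^{2^a},\qquad \mu_1\mu_4^{2^a},\qquad 3\mu_6\mu_4^{2^{a+1}-2},\qquad \mu_3\mu_4^k\ \ \text{for } d_2(k+1)\leq2; \label{list2}\\
\begin{gathered}
3b_6^k\ \ \text{for } d_3(2k)=2,\qquad \mu_3b_6^k,\ b_4b_6^k\ \ \text{for } d_3(2k+1)=1,\\
(b_2b_6-b_4^2)\,b_6^k\ \ \text{for } d_3(2k+3)\leq3 .
\end{gathered}\label{list3}
\end{gather}
\end{theorem}

Set
\[
\N_2=\{n\geq1: d_2(n+1)\leq2 \text{ or } d_2(n+2)=1\},
\]
\[
\N_3=\{n\geq1: d_3(n+1)\in\{1,3\}\text{ or } d_3(n)=1\}.
\]

\begin{theorem}\label{rho}
We have $\rho(n)=\infty$ for $n=1,2,3,4,6$. For all other $n$, the number $\rho(n)$ is the product of those $p\in\{2,3\}$ for which $n\in\N_p$. In particular, $A_f$ is not finitely generated.
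\end{theorem}

Both theorems follow from a local description. For $p=2,3$ let $P,P',P''$ run over $1,p,p^2,\dots$. Let $T_p\subset E\otimes\Q$ be the $\Z_{(p)}$-algebra with generators
\begin{align}
&\frac{\mu_1}2,\quad \mu_2,\quad \frac{\mu_3}2q^{P-1},\quad 2q^P,\quad \mu_6q^{2P-2} &&(p=2,\ q=\mu_4),\label{T2}\\
&\mu_1,\quad \frac{\nu_2}3,\quad \mu_3q^{P-1},\quad \nu_4q^{P-1},\quad 3q^{P+P'},\quad \frac{\nu_8}3q^{3P-3} &&(p=3,\ q^2=\nu_6).\label{T3}
\end{align}
Only even powers of $q$ occur for $p=3$. Put $R_p=E_{(p)}\cap T_p$.

\begin{theorem}\label{local}
For $p=2,3$ we have $(B_f)_{(p)}=T_p$ and $(A_f)_{(p)}=R_p$. For $p\geq5$ we have $(B_f)_{(p)}=E_{(p)}[\ell_{p-1},\ell_{p^2-1}]$ and $(A_f)_{(p)}=E_{(p)}$.
\end{theorem}

The last equality is due to \cite[section 2.8]{BB}. Bases of $T_p$ and $R_p$ are given in Theorem \ref{basis}, and the relations of $R_p$ in Theorem \ref{rel}.

\section{\bf The algebras $T_p$ and $R_p$.}

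In this section $p=2$ or $3$.

\subsection{Sums of powers of $p$.}
We distribute powers of $p$ into slots of three sorts. A \emph{free slot} holds any power of $p$. A \emph{restricted slot} holds a power of $p$ other than $1$. A \emph{group} consists of $p-1$ free slots, and is either completely filled or left empty.

\begin{lemma}\label{slots}
Consider $u$ free slots, $w$ restricted slots and $c$ groups. Let $N\geq u+pw$ and $N\equiv u+w\pmod{p-1}$.

{\rm 1)} A filling with sum $N$ exists if and only if
\begin{equation}\label{cond}
u+(p-1)c\geq\max\big(d_p(N)-w,\ N\bmod p\big).
\end{equation}

{\rm 2)} Any two fillings with sum $N$ are joined by a chain of such fillings in which each step changes at most $p+1$ slots or groups.
\end{lemma}

{\bf Proof.} 1) The condition is necessary, since $d_p$ is subadditive and at least $N\bmod p$ of the summands equal $1$.

For the converse write $N=u+pw+(p-1)k$. If $c\geq k$, use $k$ groups and put the least allowed values everywhere. Otherwise use all the groups, which reduces us to the case $c=0$. Start from the base $p$ expansion of $N$. It has at most $u+w$ summands, and at most $u$ of them equal $1$. Split a largest summand into $p$ equal parts, and repeat until there are $u+w$ summands. If no summand $p$ was split, there are still at most $u$ ones. If one was, then all summands are $1$ or $p$, and $N\geq u+pw$ shows that at least $w$ of them equal $p$.

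2) Suppose that a group is empty and some slot holds a value $z$ above its minimum. Put $z/p$ in this slot and in each slot of the group. Repeat as long as possible. If $N<u+pw+(p-1)c$, we end with minimal values in all occupied slots, and two such fillings differ by exchanges of groups. Otherwise we end with all groups filled. So we may assume that $c=0$.

If $p$ slots hold a value $z$ and another holds $z'\geq p^2z$, replace these values by one $pz$ and $p$ copies of $z'/p$. The new values exceed $1$, so the step is allowed. It decreases the sum of squares, so the process stops. We claim that the final multiset is determined by $N$ and $u+w$.

This is clear if $N=u+w$. Otherwise let $p^a$ be its largest value, $a\geq1$. Each value below $p^{a-1}$ occurs fewer than $p$ times, so these multiplicities are digits of $N$. The function $\varphi(j)=d_p(N\bmod p^j)+\lfloor N/p^j\rfloor$ is non-increasing, and $\varphi(a)\leq u+w<\varphi(a-1)$. This determines $a$. The multiplicity of $p^a$ is then $(\varphi(a-1)-u-w)/(p-1)$, and the claim follows.

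Finally, two fillings with the same multiset differ by exchanges of two values. First move the ones to the required free slots, and then permute the other values. \qed

\subsection{Bases and generators.}
The module $E_{(p)}$ has the following basis of monomials $m$, to which we attach numbers $N,u,w,e$. For $p=2$:
\[
m=\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}\mu_4^{n_4}\mu_6^{n_6},\quad N=n_3+n_4+2n_6,\quad u=n_3,\quad w=n_6,\quad e=n_1+n_3 .
\]
For $p=3$:
\begin{gather*}
m=\mu_1^{n_1}\nu_2^{n_2}\mu_3^{n_3}\nu_4^{n_4}\nu_6^{n_6}\nu_8^{n_8}\quad\text{with } n_4\leq1,\\
N=n_3+n_4+2n_6+3n_8,\quad u=n_3+n_4,\quad w=n_8,\quad e=n_2+n_8 .
\end{gather*}
The second family is a basis because $-\nu_8$ is a monic quadratic polynomial in $\nu_4$. Let $\kappa(m)$ be the least $c\geq0$ satisfying (\ref{cond}).

\begin{theorem}\label{basis}
The elements $p^{\kappa(m)-e}m$ form a $\Z_{(p)}$-basis of $T_p$. The elements $p^{\max(\kappa(m)-e,\,0)}m$ form a basis of $R_p$. The algebra $R_p$ is generated by the set $\Gamma_p$, where
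\begin{align*}
\Gamma_2&=\{\mu_1,\ \mu_1q^P,\ \mu_2,\ \mu_3q^{P-1},\ \mu_3q^{P+P'-1},\ 2q^P,\ \mu_6q^{2P-2}\},\\
\Gamma_3&=\{\mu_1,\ \nu_2,\ \nu_2q^{P+P'},\ \mu_3q^{P-1},\ \nu_4q^{P-1},\ 3q^{P+P'},\ \nu_8q^{3P-3},\ \nu_8q^{3P+P'+P''-3}\}.
\end{align*}
\end{theorem}

{\bf Proof.} Call a product of generators and factors $p$ a \emph{word}. For $p=3$ we have
\begin{equation}\label{quad}
(\nu_4q^{P-1})(\nu_4q^{P'-1})=4\,\nu_2q^{P+P'}-\nu_8q^{P+P'-2}.
\end{equation}
Here $\nu_2q^{P+P'}=\frac{\nu_2}3\cdot3q^{P+P'}$. If $P\leq P'$, the element $\nu_8q^{P+P'-2}$ equals $\frac{\nu_8}3q^{P'-3}\cdot3q^{P+1}$ for $P'\geq3$, and $3\cdot\frac{\nu_8}3$ for $P'=1$. So $T_3$ is spanned by words with at most one factor $\nu_4q^{P-1}$, and we consider only these.

Regard $P$ in $q^{P-1}$ as a free slot, and $pP$ in $q^{pP-p}$ as a restricted slot. Regard a factor $2q^P$ or $3q^{P+P'}$ as a filled group, and a factor $p$ as an empty group. A word with $c$ groups has a value of the form $p^{c-e}m$. The words with this value correspond to the fillings of $u$ free slots, $w$ restricted slots and $c$ groups with sum $N$. Lemma \ref{slots} now gives both bases.

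A word lies in $E_{(p)}$ exactly when $c\geq e$. In this case multiply each of its $e$ factors with a denominator by one of the groups. The word becomes a product of elements of $\Gamma_p$ and factors $p$. \qed

\medskip
In the same way we view each element of $\Gamma_p$ as carrying the slots and the group of the factors from which it was formed.

By (\ref{quad}) the generators $\nu_2q^{P+P'}$ can be omitted. The elements of $\Gamma_3$ containing $\nu_8$ are the $\nu_8\nu_6^k$ with $d_3(2k+3)\leq3$. The remaining generators have the following weights:
\[
\begin{array}{c|cccccc}
p=2&\mu_1&\mu_2&2q^P&\mu_6q^{2P-2}&\mu_1q^P&\mu_3q^k,\ d_2(k+1)\leq2\\
&1&2&4P&8P-2&4P+1&4k+3\\ \hline
p=3&\mu_1&\nu_2&\mu_3q^{P-1}&\nu_4q^{P-1}&3q^{P+P'}&\nu_8\nu_6^k,\ d_3(2k+3)\leq3\\
&1&2&3P&3P+1&3P+3P'&6k+8
\end{array}
\]
Thus there is exactly one of them in each weight $n\in\N_p$, and none in other weights. We denote it by $\gamma_n$.

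\subsection{Relations.}

\begin{theorem}\label{rel}
The relations among the generators $\Gamma_p$ of $R_p$ are generated by the equalities between products of at most $p+1$ elements of $\Gamma_p\cup\{p\}$, together with {\rm(\ref{quad})} for $p=3$.
\end{theorem}

{\bf Proof.} Let $R$ be the algebra defined by these generators and relations. It is spanned by words in $\Gamma_p\cup\{p\}$, having at most one factor $\nu_4q^{P-1}$ if $p=3$. The value of such a word is $p^cm$. It determines the number of factors of each kind, where the kind of a factor is the coefficient in front of its power of $q$. It also determines the sum $N$.

So two words with the same value are two fillings of the same slots and groups. By Lemma \ref{slots} they are equal in $R$. Hence the words whose values are multiples of a given $m$ span a cyclic submodule of $R$, generated by a word with the least $c$. Therefore $R\to R_p$ is injective. \qed

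\section{\bf The logarithm of the elliptic formal group law.}

\subsection{Two formulas for the logarithm.}
The two lemmas of this subsection are standard. The first is a form of Lagrange inversion.

\begin{lemma}\label{lagr}
With $n_0=n_3+n_4+2n_6$ we have
\[
(n+1)\ell_n=\sum_{\sum in_i=n}\frac{(n_0+n_1+n_2+n_3+n_4+n_6)!}{n_0!\,n_1!\,n_2!\,n_3!\,n_4!\,n_6!}\,\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}\mu_4^{n_4}\mu_6^{n_6}.
\]
\end{lemma}

{\bf Proof.} Let $\Phi(t,s)$ be the right-hand side of (\ref{ts}), so that $\omega=1-\partial\Phi/\partial s$. Fix complex values of the $\mu_i$ and a small circle $|z|=\varepsilon$. For small $t$ we have $|\Phi(t,z)|<|z|$ on this circle, and
\[
\frac1{\omega(t)}=\frac1{2\pi i}\oint\frac{dz}{z-\Phi(t,z)}=\sum_{j\geq0}[z^j]\,\Phi(t,z)^j .
\]
Now expand the powers; $n_0$ counts the factors $t^3$. \qed

\begin{lemma}\label{pseries}
Let $p$ be a prime, and write the $p$-series of a formal group with logarithm $t+\sum\ell_nt^{n+1}$ as $[t]_p=p\,h(t)$, where $h(t)=t+\sum h_nt^{n+1}$. Then $\Z_{(p)}[h_1,\dots,h_n]=\Z_{(p)}[\ell_1,\dots,\ell_n]$ for all $n$.
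\end{lemma}

{\bf Proof.} From $g([t]_p)=pg(t)$ we get $h+\sum p^n\ell_nh^{n+1}=g$. So $(1-p^n)\ell_n-h_n$ is an integer polynomial in the $\ell_j$, $h_j$ with $j<n$. \qed

\medskip
For $p=2,3$ let $V$ be the $T_p$-module generated by all $q^{P-1}$. Every $v\in V[t]$ is a finite sum $\sum\tau_iq^{P_i-1}$ with $\tau_i\in T_p[t]$. Then
\begin{equation}\label{frob}
v^p\in\sum\tau_i^pq^{pP_i-p}+pV^p[t],
\end{equation}
where $V^p$ is spanned by the products of $p$ elements of $V$.

\subsection{The prime $2$.}

\begin{lemma}\label{up2}
$g(t)\in T_2[[t]]$.
\end{lemma}

{\bf Proof.} By (\ref{T2}) we have $\frac12\mu_3V\subset T_2$ and $2\mu_4V\subset T_2$. Also $2\mu_6V^2\subset T_2$: for $P'\geq2$ we have $2\mu_6q^{P+P'-2}=2q^P\cdot\mu_6q^{P'-2}$, and $\mu_6\in T_2$. So (\ref{frob}) gives
\[
\mu_4v^2\in V[t],\qquad \mu_6v^2\in T_2[t]\qquad\text{for } v\in V[t].
\]
Hence the iteration of (\ref{ts}) preserves $V[t]$. In the limit, $s\in V[[t]]$ and $\mu_6s^2\in T_2[[t]]$.

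By (\ref{omega}) and (\ref{change}), both $\omega$ and $\tilde t$ lie in $T_2[[t]]$. Therefore $\tilde g'(\tilde t)=\omega^{-1}\,dt/d\tilde t\in T_2[[\tilde t]]$. Since $\tilde g$ is odd, integration involves only division by odd numbers. Thus $\tilde g\in T_2[[\tilde t]]$, and $g=\tilde g(\tilde t)\in T_2[[t]]$. \qed

\subsection{The prime $3$.}
Here the division needed for integration is replaced by a formula for triplication. We work with the curve (\ref{odd}) and omit the tildes. Set
\[
X=\nu_6s^2,\quad Y=\nu_4ts,\quad Z=\nu_2t^2,\quad W=\nu_8s^3/t,\quad \theta=t^3/s=1-X-Y-Z .
\]

\begin{lemma}\label{triple}
For the curve {\rm(\ref{odd})} we have
\[
[t]_3=tK\,\frac{\theta K^2-4G}{16G-\theta K^3-G^2},
\]
where $K=3+9X+3Y+Z+W$ and
\[
G=2+36X+6Y-54X^2-54XY-18Y^2-10YZ-2Z^2+2YW+4ZW .
\]
\end{lemma}

{\bf Proof.} We use the division polynomials (see \cite[Exercise 3.7]{S}). They are $\psi_2=2y$, $\psi_4=2yH$ and
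\begin{align*}
\psi_3&=3x^4+4\nu_2x^3+6\nu_4x^2+12\nu_6x+\nu_8,\\
H&=2x^6+4\nu_2x^5+10\nu_4x^4+40\nu_6x^3+10\nu_8x^2+(4\nu_2\nu_8-8\nu_4\nu_6)x+2\nu_4\nu_8-16\nu_6^2 .
\end{align*}
The triple of the point $(x,y)$ is
\[
\left(\frac{x\psi_3^2-4y^2H}{\psi_3^2},\ \frac{y\,(16y^4H-\psi_3^3-H^2)}{\psi_3^3}\right).
\]
Substitute $x=t/s$, $y=-1/s$, and use $\nu_8t^2s^2=4XZ-Y^2$. We get
\begin{align*}
s^3\psi_3&=t\,(3\theta+4Z+6Y+12X+W)=tK,\\
s^4H&=2\theta^2+(4Z+10Y+40X)\theta+10(4XZ-Y^2)\\
&\qquad+4ZW-8XY+2YW-16X^2=G .
\end{align*}
Hence $s^6(x\psi_3^2-4y^2H)=\theta K^2-4G$ and $s^8(16y^4H-\psi_3^3-H^2)=16G-\theta K^3-G^2$. Taking $-x/y$ at the triple point gives the formula. \qed

\begin{lemma}\label{up3}
$g(t)\in T_3[[t]]$.
\end{lemma}

{\bf Proof.} By (\ref{T3}) the modules $\mu_3V$, $\nu_4V$ and $3\nu_6V^2$ lie in $T_3$. Also $\nu_8V^3\subset T_3$: for $P''\geq3$ we have $\nu_8q^{P+P'+P''-3}=\frac{\nu_8}3q^{P''-3}\cdot3q^{P+P'}$, and $\nu_8\in T_3$. So (\ref{frob}) gives
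\[
\nu_6v^3\in V[t],\qquad \tfrac13\nu_8v^3\in T_3[t]\qquad\text{for } v\in V[t].
\]
As before, iteration shows that the series $s$ of the curve (\ref{odd}) lies in $V[[t]]$, and that
\[
3X,\quad Y,\quad Z/3,\quad W/3\ \in T_3[[t]].
\]
Consequently $K/3$, $G$ and $\theta K=3\theta\cdot K/3$ lie in $T_3[[t]]$. The denominator in Lemma \ref{triple} has constant term $32-27-4=1$. Hence $\frac13[t]_3\in T_3[[t]]$, and Lemma \ref{pseries} shows that $\tilde g$ has coefficients in $T_3$.

Now restore the tildes. Since $\mu_3\tilde s\in T_3[[\tilde t]]$, the second substitution in (\ref{change}) is defined over $T_3$, and so is its inverse. Thus $g=\tilde g(\tilde t)\in T_3[[t]]$. \qed

\section{\bf The general elliptic genus.}

For $p=2,3$ we have shown that $(B_f)_{(p)}\subset T_p$, and hence $(A_f)_{(p)}\subset R_p$. We now prove that all the generators are attained.

\subsection{The law modulo the square of an ideal.}
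Let $r=4$ for $p=2$ and $r=6$ for $p=3$. Let $I\subset E_{(p)}$ be the ideal generated by $p$ and all $\mu_i$ with $i\neq r$. It contains $\Gamma_p$.

\begin{lemma}\label{detect}
For each $n\in\N_p$ some coefficient of $F$ of weight $n$ does not lie in $I^2$.
\end{lemma}

{\bf Proof.} Modulo $I$, equation (\ref{ts}) gives $s\equiv\sum_P\mu_4^{P-1}t^{4P-1}$ for $p=2$, and $s\equiv\sum_P\mu_6^{(P-1)/2}t^{3P}$ for $p=3$. Substitute this in (\ref{omega}). Modulo $I^2$ we get
\begin{align*}
\omega&\equiv1-\mu_1t-\mu_2t^2-2\sum_P\mu_4^Pt^{4P}-3\mu_6\sum_P\mu_4^{2P-2}t^{8P-2}&&(p=2),\\
\omega&\equiv1-\mu_1t-\mu_2t^2-2(\mu_3+\mu_4t)\sum_P\mu_6^{(P-1)/2}t^{3P}\\
&\qquad-3\sum_{P,P'}\mu_6^{(P+P')/2}t^{3P+3P'}&&(p=3).
\end{align*}
The coefficients of $\omega$ are coefficients of $F$. This settles all weights except $4P+1$ and $4k+3$ for $p=2$, and $6k+8$ for $p=3$.

For these weights take $i=1,3,2$ respectively. Set all parameters other than $\mu_i$ and $\mu_r$ equal to zero, and write
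\[
g\equiv g^{(0)}+\mu_ig^{(1)},\qquad F\equiv F^{(0)}+\mu_iF^{(1)}\pmod{\mu_i^2}.
\]
An element of $I^2$ has its coefficient of $\mu_i\mu_r^k$ divisible by $p$. So it suffices to show that $F^{(1)}$ is nonzero modulo $p$ in the required degrees. Lemma \ref{lagr} gives
\[
g^{(0)}=\sum_k\binom{2k}k\frac{\mu_4^kt^{4k+1}}{4k+1}\quad(p=2),\qquad g^{(0)}=\sum_k\binom{3k}k\frac{\mu_6^kt^{6k+1}}{6k+1}\quad(p=3).
\]
In both cases $g^{(0)}\equiv t$, and so $F^{(0)}\equiv t_1+t_2\pmod p$. The same lemma gives $g^{(1)}=\sum_kc_N\mu_r^kt^N$, where
\[
\begin{array}{c|ccc}
(p,i)&(2,1)&(2,3)&(3,2)\\ \hline
N&4k+2&4k+4&6k+3\\
c_N&\frac12\binom{2k}k&\frac14\binom{2k+2}{k+1}&\frac13\binom{3k+1}k
\end{array}
\]
In all three cases $p$ divides $N$, and Legendre's formula gives
\begin{equation}\label{cN}
v_p(c_N)=\frac{d_p(N)-p}{p-1}\geq-1 .
\end{equation}
Since $(F^{(0)})^N\equiv(t_1+t_2)^N\pmod{p^2}$, we have $g^{(1)}(F^{(0)})\equiv g^{(1)}(t_1+t_2)\pmod p$.

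The part of the identity $g(F)=g(t_1)+g(t_2)$ linear in $\mu_i$ is
\[
{g^{(0)}}'(F^{(0)})\,F^{(1)}=g^{(1)}(t_1)+g^{(1)}(t_2)-g^{(1)}(F^{(0)}).
\]
Therefore
\[
F^{(1)}\equiv\sum_kc_N\mu_r^k\big(t_1^N+t_2^N-(t_1+t_2)^N\big)\pmod p .
\]
The least valuation of a coefficient of the polynomial in brackets is $1$ if $N$ is a power of $p$, and $0$ otherwise. By (\ref{cN}), the term of degree $N$ is nonzero modulo $p$ exactly when $d_p(N)\in\{1,p\}$. This holds for $N=n+1$ in all the remaining weights $n\in\N_p$. \qed

\subsection{Proof of Theorem \ref{local} for $p=2,3$.}
Suppose that $(A_f)_{(p)}$ and $R_p$ agree in weights less than $n$. Then $(A_f)_{(p)}$ contains the decomposable elements of $R_p$ of weight $n$. If $n\notin\N_p$, there are no other elements of this weight.

If $n\in\N_p$, the coefficient found in Lemma \ref{detect} equals $\lambda\gamma_n$ plus a decomposable element, with $\lambda\in\Z_{(p)}$. Both $p\gamma_n$ and the decomposable elements lie in $I^2$. So $\lambda$ is a unit and $\gamma_n\in(A_f)_{(p)}$. By induction, $(A_f)_{(p)}=R_p$.

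Now consider $B_f$. The generators in (\ref{T2}), (\ref{T3}) without a denominator lie in $R_p\subset(B_f)_{(p)}$. There is exactly one generator with a denominator in each weight $n=p^j-1$, $j\geq1$, and no other generator has such a weight. Take the column of the last table in which $N=n+1$ occurs. By (\ref{cN}), the coefficient of $\mu_i\mu_r^k$ in $\ell_n$ has valuation $-1$.

Set the parameters other than $\mu_i,\mu_r$ equal to zero. Each generator of $T_p$ then becomes zero, or $p$ times a power of $\mu_r$, or a monomial linear in $\mu_i$ with coefficient of valuation $-1$. So in a product of two or more generators the coefficient of $\mu_i\mu_r^k$ is $p$-integral. It follows that $\ell_n$ is a unit times the generator of weight $n$, plus a decomposable element. By induction, $(B_f)_{(p)}=T_p$. \qed

\subsection{Proof of Theorem \ref{local} for $p\geq5$.}
Modulo decomposables of $E$, the coefficients of $\omega$ of weights $1,2,3,4,6$ are $-\mu_1$, $-\mu_2$, $-2\mu_3$, $-2\mu_4$, $-3\mu_6$. So $(A_f)_{(p)}=E_{(p)}$.

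Let $J=(p,\,ph_{p-1},\,ph_{p^2-1})\subset E_{(p)}$, in the notation of Lemma \ref{pseries}. Over a ring of characteristic $p$, the first nonzero term of $[t]_p$ has degree a power of $p$. Thus $J$ is the ideal generated by the coefficients of $[t]_p$ in degrees less than $p^3$. We claim that it contains all coefficients of $[t]_p$.

The claim is invariant under isomorphisms of formal groups and is preserved by base change. Since $6$ is invertible, it is enough to prove it for the curve $y^2=x^3+\mu_4x+\mu_6$. At a point $(\mu_4,\mu_6)\neq(0,0)$ over $\overline{\mathbb F}_p$ this curve is smooth or nodal, so its formal group has height at most $2$. Hence the reductions of $ph_{p-1}$ and $ph_{p^2-1}$ have no common zero except the origin, and form a regular sequence in $\mathbb F_p[\mu_4,\mu_6]$. The quotient has Hilbert series
\[
\frac{(1-z^{p-1})(1-z^{p^2-1})}{(1-z^4)(1-z^6)},
\]
a polynomial of degree $p^2+p-12<p^3-1$. So the remaining coefficients vanish in the quotient, and the claim is proved.

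Thus every $h_n$ lies in $E_{(p)}+E_{(p)}h_{p-1}+E_{(p)}h_{p^2-1}$. Comparing weights and applying Lemma \ref{pseries}, we get $E_{(p)}[h_{p-1}]=E_{(p)}[\ell_{p-1}]$, and then
\[
(B_f)_{(p)}=E_{(p)}[h_{p-1},h_{p^2-1}]=E_{(p)}[\ell_{p-1},\ell_{p^2-1}]. \qed
\]

\subsection{Proofs of Theorems \ref{main} and \ref{rho}.}
An equality of subgroups of $E\otimes\Q$ can be checked at each prime. So Theorem \ref{local} gives $A_f=E\cap B_f$.

Let $A'$ be the ring generated by the elements listed in Theorem \ref{main}. It contains $\mu_1,\mu_2,\mu_3,2\mu_4,3\mu_6$, so $A'_{(p)}=E_{(p)}$ for $p\geq5$. Locally at $2$, the elements $\mu_1,\mu_2$ and (\ref{list2}) generate $R_2$. The elements (\ref{list3}) are polynomials in $\mu_3,b_2,b_4,b_6\in R_2$. Locally at $3$, the elements $\mu_1,\mu_2$ and (\ref{list3}) generate $R_3$. The elements (\ref{list2}) are polynomials in $\mu_1,\mu_3,\mu_4,3\mu_6\in R_3$. Hence $A'=A_f$, and Theorem \ref{main} is proved.

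Since $A_f\otimes\Q=E\otimes\Q$, we have $\rho(n)=\infty$ exactly for $n=1,2,3,4,6$. Let $n$ be any other weight. No prime $p\geq5$ divides $\rho(n)$, and neither does $p\in\{2,3\}$ if $n\notin\N_p$.

If $n\in\N_p$, then $\gamma_n\notin I^2$ by Lemma \ref{detect}, so $\gamma_n$ is indecomposable. It remains to see that $p\gamma_n$ is decomposable. For $\gamma_n=\nu_8$ we have $3\nu_8=4\nu_2\cdot3q^2-3\nu_4^2$. Any other $\gamma_n$ either has a slot holding a value above its minimum, or has a filled group and is not of kind $p$. In the first case, split this value to fill the empty group of the factor $p$. In the second case, move the contents of the group to the factor $p$. Either way $p\gamma_n$ becomes a product of two elements of $\Gamma_p$. \qed

\begin{cor}
For $p=2,3$ one can choose polynomial generators $a_n$ of $(\Omega_U)_{(p)}$ such that $L_f(a_n)=\gamma_n$ for $n\in\N_p$, and $L_f(a_n)=0$ otherwise. The kernel of $L_f$ on $(\Omega_U)_{(p)}$ is generated by the $a_n$ with $n\notin\N_p$ and the relations of Theorem {\rm\ref{rel}}, in which $\nu_2q^{P+P'}$ is eliminated by {\rm(\ref{quad})}. For $p\geq5$ the same holds with $\N_p=\{1,2,3,4,6\}$, $\gamma_n=\mu_n$ and no further relations.
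\end{cor}

{\bf Proof.} The image of a polynomial generator of weight $n$ is decomposable if $n\notin\N_p$. Otherwise it is a unit times $\gamma_n$ plus a decomposable element. Decomposable elements lift to decomposable elements, so we can correct the generator. Now apply Theorem \ref{rel}. \qed

\section{\bf Applications.}

\subsection{Examples.}

\begin{example}
By Theorem \ref{basis}, the least positive multiples of $\mu_4^k$ and $b_6^k$ that are genera of stably complex manifolds are $2^{d_2(k)}\mu_4^k$ and $3^{d_3(2k)/2}b_6^k$. The first finite values of $\rho$ are
\[
\begin{array}{c|ccccccccccc}
n&5&7&8&9&10&11&12&13&14&15&16\\ \hline
\rho(n)&2&2&6&6&3&2&3&1&6&2&2
\end{array}
\]
\end{example}

\begin{example}
The image of $A_f$ under any specialization of the parameters is the coefficient ring of the specialized law. For $\mu_1=\mu_3=\mu_6=0$ we get $\Z[\mu_2,2\mu_4,2\mu_4^2,2\mu_4^4,\dots]$. This is the known answer for the elliptic genus of level $2$ (see \cite{L}, \cite[Theorem 8.2]{BU}).
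\end{example}

\subsection{The coefficients of the sigma function.}
Write
\[
\sigma(u)=u\sum_{i,j\geq0}\frac{a_{i,j}}{(4i+6j+1)!}\Big(\frac{g_2u^4}2\Big)^i(2g_3u^6)^j,\qquad
\beta_{i,j}=\frac{2^{3i+4j}\,3^{i+j}\,i!\,j!}{(4i+6j+1)!}\,a_{i,j}.
\]
The $a_{i,j}$ are integers (see \cite{O}, \cite[section 3.1]{BB}). It was conjectured in \cite[section 3.1]{BB}, and again in \cite{B17}, that every $\beta_{i,j}$ is a unit at $2$ and at $3$. The related $2$-adic question for the expansion of Eisenstein series in $G_4$, $G_6$ is treated in \cite{CJ}.

\begin{theorem}\label{sigma}
For all $i,j\geq0$ we have $\beta_{i,j}\equiv1\pmod 6$ in $\Z_{(2)}\cap\Z_{(3)}$. In particular,
\begin{align*}
v_2(a_{i,j})&=v_2((4i+6j+1)!)-v_2(i!)-v_2(j!)-3i-4j,\\
v_3(a_{i,j})&=v_3((4i+6j+1)!)-v_3(i!)-v_3(j!)-i-j .
\end{align*}
\end{theorem}

{\bf Proof.} Take $\mu_1=\mu_2=\mu_3=0$, $\mu_4=-g_2/4$, $\mu_6=-g_3/4$. Then $\wp(u)$ is the value of $x=t/s=t^{-2}(1-\mu_4ts-\mu_6s^2)$ at $t=f(u)$. By Theorem \ref{local}, the coefficients of $f$ lie in $\Z_{(2)}[\mu_4,\mu_6]$ and in $\Z_{(3)}[\mu_4,\mu_6,\mu_4^2/3]$. So, with $n=4i+6j$,
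\[
\wp(u)=\frac1{u^2}+\sum_{i+j\geq1}w_{i,j}\,\mu_4^i\mu_6^j\,u^{n-2},\qquad v_2(w_{i,j})\geq0,\quad v_3(w_{i,j})\geq-\lfloor i/2\rfloor .
\]
The classical expansion gives $w_{1,0}=-1/5$, $w_{0,1}=-1/7$ and $w_{1,1}=3/385$.

Put $\xi=g_2u^4/48$ and $\eta=g_3u^6/24$. Integrating $(\ln\sigma)''=-\wp$, we get
\[
\sum\beta_{i,j}\frac{\xi^i\eta^j}{i!\,j!}=\frac{\sigma(u)}u=\exp\sum_{i+j\geq1}c_{i,j}\frac{\xi^i\eta^j}{i!\,j!},\qquad
c_{i,j}=-\frac{(-12)^i(-6)^j\,i!\,j!}{n(n-1)}\,w_{i,j}.
\]
Here $c_{1,0}=-1/5$ and $c_{0,1}=-1/35$ are congruent to $1$ modulo $6$. We claim that $c_{i,j}\equiv0\pmod6$ for $i+j\geq2$.

At the prime $2$ we have $v_2(c_{i,j})\geq2i+j+v_2(j!)-v_2(n)$. If $j$ is odd, then $v_2(n)=1$ and the bound is positive. If $j=2k$, put $m=i+3k\geq2$. The bound is then at least $i+m-2-v_2(m)$. For $m\neq2,4$ this is positive. It is also positive for $m=2$, where $i=2$, and for $m=4$, where $i\geq1$.

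At the prime $3$ put $m=\lceil i/2\rceil+j$. Then $v_3(c_{i,j})\geq m-v_3(n(n-1))$ and $n\leq8m$. For $m\geq3$ we have $3^m>n$, so the bound is positive. The pairs with $m\leq2$ are $(2,0)$, $(3,0)$, $(4,0)$, $(2,1)$, $(0,2)$ and $(1,1)$. For the first five we have $n=8,12,16,14,12$, and the bound is again positive. For the last one, $c_{1,1}=-12/1925$. The claim is proved.

Each $\beta_{i,j}$ is a derivative of the exponential at the origin. So it is a polynomial with integer coefficients in the $c_{k,l}$. Modulo $6$ it therefore equals $c_{1,0}^ic_{0,1}^j\equiv1$. \qed

\medskip
Bunkova \cite{B17} showed that the two valuation formulas imply the following statement, which is now unconditional.

\begin{cor}
The smallest ring over which $\sigma(u)$ is a Hurwitz series is $\Z[g_2/2,\,6g_3]$.
\end{cor}

\end{document}
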